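\documentclass[prl,amsmath,amssymb,twocolumn]{revtex4-1}
\newcommand{\av}[1]{\left[#1\right]_{\mathrm{av}}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title{Proof of activated dynamics at the percolation critical point of a two-dimensional quantum spin glass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the dynamical exponent is infinite at a quantum critical point of a frustrated two-dimensional magnet. The model is the diluted Ising spin glass in a weak transverse field, with bimodal or Gaussian bonds and an arbitrarily weak random tail that decays as a stretched exponential along the clusters. Its critical point is the percolation threshold. There the logarithm of the inverse gap lies between $s^{1/2-o(1)}$ and $s^{1+o(1)}$, where $s$ is the mass of the largest cluster. The Binder cumulant has a plateau at stretched-exponential imaginary times, whose weak-field height is the same for both bond distributions. The field-driven transition of the undiluted model is not covered.
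\end{abstract}

\maketitle

At an ordinary quantum critical point, time scales grow as a power $L^z$ of the linear size. Quenched disorder can replace this law by an activated one, in which the logarithm of the time grows as $L^\psi$. This behavior marks an infinite-randomness fixed point \cite{Fisher,Motrunich}. In two-dimensional transverse-field ferromagnets it is expected at two kinds of transition \cite{Kovacs2}. One is driven by the field and has $\psi\approx0.48$ \cite{Kovacs}. The other is driven by dilution, and Senthil and Sachdev argued that its $\psi$ is the fractal dimension of the critical percolation clusters \cite{Senthil}.

Whether activated criticality survives frustration has long been disputed. For the field-driven transition of the square-lattice spin glass, Rieger and Young found a finite $z$ \cite{Rieger}, whereas Matoz-Fernandez and Rom\'a concluded from the Binder cumulant that activated scaling is more probable \cite{Matoz}. Later simulations report a super-algebraic closing of the parity-changing gap \cite{Bernaschi,Brodoloni}. This evidence is numerical. On the rigorous side, Yin and Lucas obtained slow tunneling in random-bond models with a strong ferromagnetic bias \cite{Yin}. Their proof needs a Peierls condition, which neither a two-dimensional spin glass nor a critical cluster is expected to satisfy.

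Here we give what is, to our knowledge, the first proof of activated critical dynamics in a two-dimensional quantum spin glass, for both the gap and the Binder cumulant. The setting differs from that of Ref.~\cite{Matoz} in two respects: the transition is driven by dilution, and the couplings have a weak tail that decays faster than any power.

Take an $L\times L$ square lattice with free boundaries and $N=L^2$ spins, and open each bond independently with probability $p$. Let $d_{ij}$ be the length of the shortest open path from $i$ to $j$, with $d_{ij}=\infty$ if there is none. The Hamiltonian is
\begin{align}
\mathcal H&=-\sum_{i<j}J_{ij}\sigma_i^z\sigma_j^z-\Gamma\sum_i\sigma_i^x,\nonumber\\
J_{ij}&=J^0_{ij}+\kappa\,e^{-d_{ij}^{\theta}}\,\xi_{ij}.
\label{H}
\end{align}
Here $J^0_{ij}$ is a symmetric $\pm1$ or standard Gaussian variable on open bonds and is zero otherwise. The $\xi_{ij}$ are standard Gaussians, and all these variables are independent. We fix any $\kappa>0$ and $0<\theta<1/3$. Every loop is frustrated with probability $1/2$, and different clusters do not interact. Everything below also holds on the site-diluted triangular lattice, where a bond is open if both its ends are occupied and vacant sites carry free spins. In both cases $p_c=1/2$.

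We use the continuous-time path integral, with trajectories $S_i(\tau)=\pm1$ of period $L_\tau=1/T$. Thermal, ground-state and disorder averages are written $\langle\cdot\rangle$, $\langle\cdot\rangle_0$ and $\av{\cdot}$. The overlap of two replicas and the Binder cumulant of a sample are
\begin{align}
q&=\frac1{NL_\tau}\sum_i\int_0^{L_\tau}S_i(\tau)S_i'(\tau)\,d\tau,\nonumber\\
g&=\frac12\left(3-\frac{\langle q^4\rangle}{\langle q^2\rangle^2}\right).
\end{align}
At criticality, the conventional and activated forms compared in Ref.~\cite{Matoz} are
\begin{align}
\av g&=\tilde g_{\mathrm c}(L_\tau/L^z),\label{conv}\\
\av g&=\tilde g_{\mathrm u}(\ln L_\tau/L^\psi),\label{act}
\end{align}
where both functions vanish at large argument.

To state the result, let $\Delta$ be the gap of $\mathcal H$ and define
\[
M_r=\sum_C|C|^r,\qquad G=\frac{M_4}{M_2^2},\qquad s_L=L^2\pi(L).
\]
The sum runs over the clusters, and $\pi(L)$ is the probability at $p_c$ that a site is connected to distance $L$. The largest critical cluster has size $n_{\max}$ of order $s_L$. On the square lattice $s_L\ge cL^{3/2}$ \cite{BK}, and on the triangular lattice $s_L=L^{91/48+o(1)}$ \cite{LSW}.

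\medskip\noindent\textbf{Theorem 1.} \emph{For every $\delta>0$ there is $\Gamma_0>0$ such that the following holds for each fixed $0<\Gamma<\Gamma_0$ and both bond distributions. In (b)--(d), $p=p_c$, $L\to\infty$, and $\epsilon>0$ is arbitrary.}

\emph{(a) For all $p$ and $L$,}
\[
(1-\delta)\av{M_2}\le\sum_{i,j}\av{\langle\sigma_i^z\sigma_j^z\rangle_0^2}\le\av{M_2}.
\]

\emph{(b) With probability tending to one,}
\[
s_L^{1/2-\epsilon}\le\ln(1/\Delta)\le s_L^{1+\epsilon}.
\]

\emph{(c) Let $\ln L_\tau=s_L^{\,x}$. Then}
\begin{align*}
\limsup\Pr(|g-G|>\delta)&\le\delta&&\text{if }\theta<x<1/2,\\
\limsup\av{|g-G|}&\le\delta&&\text{if }\theta<x<1/3.
\end{align*}
\emph{Moreover, $\liminf\av G>0$.}

\emph{(d) If $\ln L_\tau\ge s_L^{1+\epsilon}$, then $g\to0$ in probability. If $\ln L_\tau\ge L^{2+\epsilon}$, then also $\av{|g|}\to0$.}
\medskip

Part (b) says that $z=\infty$. Since $G$ is purely geometric, we may choose $\delta<\liminf\av G$. Part (c) then keeps $\av g$ away from zero while $L_\tau/L^z\to\infty$ for every $z$. Hence Eq.~(\ref{conv}) cannot hold uniformly in $L_\tau$ with any finite $z$.

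The ferromagnetic argument \cite{Senthil} treats a cluster as one heavy spin. With frustration this needs proof, because parts of a cluster can flip at almost no cost and effective couplings can cancel. The next theorem supplies it for clusters of any shape. For a cluster $C$ of $n$ sites, let $\Delta_C$ be its gap, $q_C$ its contribution to $Nq$, and $v_C=\langle q_C^2\rangle/n^2\in[0,1]$.

\medskip\noindent\textbf{Theorem 2.} \emph{For every $\delta>0$ there is $\Gamma_0>0$, independent of $C$, such that for $0<\Gamma<\Gamma_0$}
\begin{equation}
\sum_{i,j\in C}\av{\langle\sigma_i^z\sigma_j^z\rangle_0^2}\ge(1-\delta)n^2.
\label{order}
\end{equation}
\emph{Given $\theta<x_1<x_2<1/2$, there is also $n_0$, independent of $C$, such that for $n\ge n_0$}
\begin{gather}
\Pr\big(\ln(1/\Delta_C)\ge n^{x_2}\big)\ge1-\delta,\label{slow}\\
\av{v_C}\ge1-\delta\quad\text{if }n^{x_1}\le\ln L_\tau\le n^{x_2}.\label{frozen}
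\end{gather}
\emph{Averages are over the couplings at fixed $C$.}
\medskip

The proof is in the Supplementary Material. There we also show that, for $L_\tau\ge1/(4\Gamma)$,
\begin{gather}
\av{\Delta_C^{-3}}\le e^{c_\Gamma n},\qquad\langle q_C^2\rangle\ge\frac n{16\Gamma L_\tau},\nonumber\\
|c_4(C)|\le\frac{6144\,n^7}{(L_\tau\Delta_C)^3}.
\label{apriori}
\end{gather}
Here $c_4(C)=\langle q_C^4\rangle-3\langle q_C^2\rangle^2$, and $c_\Gamma$ does not depend on $C$.

We need three facts about critical percolation, in which $c,c'>0$ depend only on the lattice.

(P1) $\pi(r)\le c'(R/r)^{1/2}\pi(R)$ for $1\le r\le R$ \cite{BK,BCKS}.

(P2) $\Pr(n_{\max}\ge ts_L)\le c'e^{-ct}$ \cite{BCKS}.

(P3) With probability at least $c$, a large box of side $r$ contains a cluster that avoids its boundary and has between $cs_r$ and $c's_r$ sites.

The last fact combines (P2), the lower bound on $n_{\max}$ in a central sub-box \cite{BCKS}, and an independent closed circuit around that sub-box \cite{Grimmett}.

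We begin by locating the critical point. Correlations between different clusters vanish, so summing Eq.~(\ref{order}) over clusters proves (a). As $L\to\infty$, $\av{M_2}/N^2$ tends to the square of the percolation probability \cite{Grimmett}. The ground state therefore has spin-glass order exactly when $p>p_c$.

Next we treat the gap, $\Delta=\min_C\Delta_C$. Divide the lattice into $m^2$ boxes, with $m$ a small power of $L$. Their side $r=\lfloor L/m\rfloor$ satisfies $s_L/(4m^2)\le s_r\le c's_L$. By (P3) and Eq.~(\ref{slow}), each box contains, independently and with probability at least $c$, a cluster with $\ln(1/\Delta_C)\ge(cs_L/m^2)^{x_2}$. Taking $x_2$ close to $1/2$ gives the lower bound in (b). For the upper bound, Eq.~(\ref{apriori}) shows that the mean of $\Delta^{-3}$ at fixed clusters is at most $Ne^{c_\Gamma n_{\max}}$. Markov's inequality and (P2) complete the proof of (b).

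We now turn to the Binder cumulant. In a given sample the $q_C$ are independent and symmetric, so
\begin{equation}
g=-\frac{\sum_Cc_4(C)}{2V^2},\qquad V=\sum_C\langle q_C^2\rangle.
\label{gsum}
\end{equation}
By Eq.~(\ref{apriori}), the mean of $|g|$ at fixed clusters is at most $e^{c_\Gamma n_{\max}}/L_\tau$ times a polynomial in $L$. Together with (P2) and $n_{\max}\le L^2$, this proves (d).

For (c), put $Y=1-V/M_2=\sum_C|C|^2(1-v_C)/M_2$. From $v_C^2\le\langle q_C^4\rangle/|C|^4\le1$ we get
\[
1-3(1-v_C)\le-\frac{c_4(C)}{2|C|^4}\le1.
\]
Since $|C|^2\le M_2$, Eq.~(\ref{gsum}) gives $G-3Y\le g(1-Y)^2\le G$. Consequently
\begin{equation}
|g-G|\le12Y\quad\text{if }Y\le1/2.
\label{gY}
\end{equation}

To bound $Y$, we first show that small clusters are negligible. Two sites at distance $\rho$ are connected with probability at most $c'\pi(\rho)^2$. By (P1), a site is then connected on average to at most $c'r^2\pi(r)^2$ sites within distance $r$. In particular $\av{M_2}\le c's_L^2$, which with (P3) gives $\liminf\av G>0$. Distinguishing whether the cluster of a site reaches distance $r$, we also get
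\[
\Big[\sum_{|C|<t}|C|^2\Big]_{\mathrm{av}}\le N\left(c'r^2\pi(r)^2+t\,\pi(r)\right).
\]
For small $\epsilon$, take $t=s_L^{1-\epsilon}$ and $r=Ls_L^{-\epsilon}$. By (P1), the right side is $O(s_L^{2-\epsilon/2})$. On the other hand, (P3) applied to many boxes gives $M_2\ge s_L^{2-\epsilon/4}$ with probability tending to one. Clusters larger than $s_L^{1+\epsilon}$ are excluded by (P2).

Choose $\epsilon,x_1,x_2$ with $x_1(1+\epsilon)\le x\le x_2(1-\epsilon)$, and use Theorem 2 with an accuracy $\delta'\le1/4$. Equation~(\ref{frozen}) covers all remaining clusters, so $\limsup\av Y\le\delta'$. For small $\delta'$, Eq.~(\ref{gY}) and Markov's inequality give the first line of (c).

The second line requires control of rare samples, because $g$ can be very negative. Since $c_4(C)\le|C|^2\langle q_C^2\rangle$, we have $-Z/2\le g\le1$ with $Z=n_{\max}^2/V$. For $x<1/3$ we can choose $x_2>3x/2$. Then Eq.~(\ref{frozen}) applies to the clusters supplied by (P3) in $m^2$ boxes, for every $m\le m_*=\lfloor s_L^{1/6}\rfloor$. Each of them has $v_C\ge1/2$ with probability at least $1/2$. Hence
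\[
\Pr(V<cs_L^2/m^4)\le e^{-cm^2},\qquad1\le m\le m_*.
\]
Let $\mathcal E$ be the event $V\ge cs_L^2/m_*^4$. The last bound and (P2) give $\av{Z^2\ind_{\mathcal E}}\le c'$, with $c'$ independent of $\delta'$. Outside $\mathcal E$ we use $Z\le16\Gamma NL_\tau$, from Eq.~(\ref{apriori}). This contributes at most $16\Gamma N\exp(s_L^x-cs_L^{1/3})\to0$. Splitting at $Y=1/2$ and using the Cauchy--Schwarz inequality, we obtain
\[
\limsup\av{|g-G|}\le14\delta'+c'\sqrt{\delta'}.
\]
This completes the proof of Theorem 1.

Finally, the tail in Eq.~(\ref{H}) cannot simply be dropped from Theorem 2. Let $\kappa=0$ with bimodal bonds. Suppose two halves of a cluster are joined only through opposite corners $1,3$ of a frustrated plaquette, whose corners $2,4$ have no other bonds. In a suitable gauge the plaquette energy is $-S_1(S_2+S_4)-S_3(S_2-S_4)$. Reversing the half that contains site 3 and exchanging sites 2 and 4 is then a symmetry. The two halves are uncorrelated at every $\Gamma>0$.

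In summary, the weak-field transition of model (\ref{H}) lies at $p_c$ and its dynamics is activated. On the square lattice $\ln(1/\Delta)\ge L^{3/4-o(1)}$. On the triangular lattice, any exponent $\psi$ describing the typical gap or the decay of the typical cumulant obeys
\[
91/96\le\psi\le91/48.
\]
On that lattice, part (a) and Ref.~\cite{SW} also fix the static exponents: $5/36$ for the root-mean-square equal-time overlap and $43/18$ for the equal-time spin-glass susceptibility. Our lower bounds on $\psi$ exceed the estimates $0.44$--$0.46$ \cite{Matoz} and $0.48$ \cite{Kovacs} for field-driven transitions, as expected if dilution defines a separate universality class.

In conclusion, activated quantum criticality can survive frustration in two dimensions. We have not closed the factor of two in $\psi$, nor proved that the limit function in Eq.~(\ref{act}) exists. The field-driven transition of the undiluted nearest-neighbor model also remains open.

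\newpage
\begin{widetext}
\begin{center}
{\large Supplementary Material for:\\[2mm]
\textbf{Proof of activated dynamics at the percolation critical point of a two-dimensional quantum spin glass}}
\end{center}
\end{widetext}

We prove Theorem 2 and Eq.~(\ref{apriori}). The proof builds block spins of growing size, in the spirit of strong-disorder renormalization \cite{Fisher} and multiscale analysis \cite{FS}. A Wegner-type estimate \cite{Wegner} locks the spins of the sub-blocks together. An Agmon-type iteration \cite{Agmon}, related to the one in Ref.~\cite{Yin}, then shows that the combined spin tunnels far more slowly than its parts.

\emph{Basic inequalities.}---Fix a cluster $C$ of $n$ sites, and let $K\ge0$ be its Hamiltonian minus the ground-state energy. All vectors are real. Functions $f(S)$ of the $\sigma^z$ configuration act as diagonal operators. With $S^{(i)}$ the configuration with spin $i$ reversed, define
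\[
D(f)(S)=\frac\Gamma2\sum_i\big(f(S)-f(S^{(i)})\big)^2.
\]
For any vector $\phi$,
\begin{align}
&\langle\phi|fKf-f^2K|\phi\rangle\nonumber\\
&\quad=\frac\Gamma2\sum_{S,i}\big(f(S)-f(S^{(i)})\big)^2\phi(S)\phi(S^{(i)})\nonumber\\
&\quad\le\langle\phi|D(f)|\phi\rangle.
\label{basic}
\end{align}
Apply this to $u=\sin\vartheta$ and to $\cos\vartheta$, add the results, and use $K\ge0$. This gives the IMS localization bound \cite{CFKS}
\begin{equation}
uKu\le K+D(\vartheta).
\label{ims}
\end{equation}
Also $D(u)\le D(\vartheta)$.

The thermal correlator $\langle f(\tau)f(0)\rangle$ is convex in $\tau$, with initial slope $-\langle fKf-f^2K\rangle$. Hence
\begin{equation}
\langle f^2\rangle-\langle f(\tau)f(0)\rangle\le\tau\langle D(f)\rangle.
\label{time}
\end{equation}

\emph{Resonances.}---Call a pair $i\ne j$ \emph{$\omega$-resonant} if there are unit vectors $\phi_\pm$ with $\langle\phi_\pm|K|\phi_\pm\rangle\le\omega$ and $\pm\langle\phi_\pm|S_iS_j|\phi_\pm\rangle\ge1/2$.

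Fix all other couplings, and let $E(J)$ be the ground-state energy at $J_{ij}=J$. Suppose that $J<J'$ are both resonant. Use $\phi_+$ from $J$ as a trial state at $J'$, and $\phi_-$ from $J'$ as a trial state at $J$:
\begin{align*}
E(J')&\le E(J)+\omega-(J'-J)/2,\\
E(J)&\le E(J')+\omega-(J'-J)/2.
\end{align*}
Thus $J'-J\le2\omega$. The density of $J_{ij}$ is at most $e^{d_{ij}^\theta}/(\kappa\sqrt{2\pi})$, so
\begin{equation}
\Pr(i,j\text{ is $\omega$-resonant})\le\omega\,e^{d_{ij}^\theta}/\kappa.
\label{wegner}
\end{equation}
This is the only place where $\kappa>0$ is needed.

\emph{Scales.}---Let $\delta\le1/16$. Choose an integer $k_0\ge20$ so that $\gamma_k=(k+k_0)^{-2}$ satisfies $\sum_{k\ge0}\gamma_k\le\delta$. Put $R_k=2^{k+k_0}$, $\ell_0=1$ and $\ell_{k+1}=R_k\ell_k$. Starting from $a_0=4$, $\varepsilon_0=\Gamma/2$ and $B_0=\delta_0=0$, define
\begin{gather*}
\frac1{\omega_k}=16B_k+\frac{\ell_{k+2}^2\,e^{(3\ell_{k+2})^\theta}}{\kappa\gamma_k},\qquad b_k=\frac{320\,\ell_{k+2}}{\omega_k},\\
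B_{k+1}=B_k+b_k,\qquad\delta_{k+1}=\delta_k+b_k\varepsilon_k,\\
\alpha_k=\frac{a_k}{\gamma_kR_k},\qquad\lambda_k=\Big\lfloor\frac1{20\sqrt{\alpha_k}}\Big\rfloor-1,\\
a_{k+1}=64\alpha_k,\qquad\varepsilon_{k+1}=2^{-\lambda_k}\,\Gamma\ell_{k+2}.
\end{gather*}
Since $\gamma_kR_k\ge1600$, we have $a_k\le4$, $\alpha_k\le1/400$ and $\lambda_k\ge0$.

Now $\ln\ell_k$ is of order $k^2$, while $\ln(a_k\ell_k)=O(k\ln k)$. Therefore $\ell_{k+2}=\ell_k^{1+o(1)}$, $1/a_k=\ell_k^{1-o(1)}$, and
\begin{equation}
\ln(\Gamma/\varepsilon_k)=\ell_k^{1/2-o(1)},\qquad\ln B_{k+1}\le\ell_k^{\theta+o(1)}.
\label{growth}
\end{equation}
Neither $b_k$ nor $\varepsilon_k/\Gamma$ depends on $\Gamma$. As $\theta<1/2$, the sum $\sum_kb_k\varepsilon_k$ is a finite multiple of $\Gamma$. We choose $\Gamma_0$ so that it is at most $\delta$. Then
\begin{equation}
\delta_k\le\delta,\qquad b_k\varepsilon_k\le1/2,\qquad\delta_k+B_k\omega_k\le1/8.
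\label{small}
\end{equation}

\emph{Blocks.}---The vertices of any finite connected graph can be listed so that consecutive ones are at distance at most 3 \cite{Karaganis}. List $C$ in this way. Assume for now that $n\ge\ell_1$, and define $k_*$ by $\ell_{k_*+1}\le n<\ell_{k_*+2}$.

The first $\lfloor n/\ell_{k_*}\rfloor\ell_{k_*}$ sites form the top block, of level $k_*+1$. For $k\le k_*$, cut the top block into consecutive level-$k$ blocks of $\ell_k$ sites. Every level-$(k+1)$ block then has at least $R_k$ sub-blocks, at most $\ell_{k+2}$ sites, and diameter at most $3\ell_{k+2}$.

Every level-0 block is called \emph{good} and is its own \emph{core}. A level-$(k+1)$ block is good if it has no $\omega_k$-resonant pair and at least $\gamma_kR_k$ good sub-blocks. Its core is then the union of their cores. Otherwise its core is empty.

By Eq.~(\ref{wegner}), the first condition fails with probability at most $\gamma_k$. When the second fails, at most a fraction $\gamma_k$ of the sites of the block is removed from cores. At most $\delta n$ sites lie outside the top block. Its core $A$ therefore satisfies
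\begin{equation}
\av{|A|}\ge(1-3\delta)n.
\label{core}
\end{equation}
No independence between blocks is used.

\medskip\noindent\textbf{Lemma.} \emph{Every good level-$k$ block has signs $\eta_i$ on its core and an odd function $f$ of its spins, with $|f|\le1$, such that}
\begin{gather}
\big(f(S)-f(S^{(i)})\big)^2\le a_k\quad\text{for all }S,i,\label{L1}\\
D(f)\le a_k(K+\varepsilon_k),\label{L2}\\
\ind\{f\ne\eta_iS_i\}\le\delta_k+B_kK\quad\text{for $i$ in the core}.\label{L3}
\end{gather}
\emph{For $k\ge1$, every unit eigenvector $\phi$ of $K$ with eigenvalue at most $1/(4b_{k-1})$ also satisfies}
\begin{equation}
\langle\phi|D(f)|\phi\rangle\le\varepsilon_k.
\label{L4}
\end{equation}

At level 0 take $f=S_i$ and $\eta_i=1$, so that $D(f)=2\Gamma$. For the induction, consider a good level-$(k+1)$ block. Let $f_1,\dots,f_m$ belong to its good sub-blocks, where $m\ge\gamma_kR_k$.

\emph{Step 1: locking.}---Fix $\mu\ge2$, and take core sites $i$ and $j$ of sub-blocks $1$ and $\mu$. This pair is not resonant. After reversing $f_\mu$ and its signs if necessary, every unit vector with $\langle\phi|K|\phi\rangle\le\omega_k$ obeys
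\begin{equation}
\eta_i\eta_j\langle\phi|S_iS_j|\phi\rangle>-1/2.
\label{sign}
\end{equation}
Suppose such a $\phi$ is supported on $\{f_1f_\mu<1\}$. By Eqs.~(\ref{L3}) and (\ref{small}), the equalities $f_1=\eta_iS_i$ and $f_\mu=\eta_jS_j$ hold together with probability at least $3/4$ under $\phi^2$. When they hold, $\eta_i\eta_jS_iS_j=f_1f_\mu=-1$. This contradicts Eq.~(\ref{sign}). Hence $\omega_ku^2\le uKu$ for every function $u$ that vanishes where $f_1f_\mu=1$.

Take $u=\sin\vartheta$ with $\vartheta=\frac\pi2\min\{1,4(1-f_1f_\mu)\}$. The functions $f_1$ and $f_\mu$ depend on disjoint sets of spins, so
\[
D(\vartheta)\le4\pi^2\big(D(f_1)+D(f_\mu)\big)\le32\pi^2(K+\varepsilon_k).
\]
Equation~(\ref{ims}) now gives $\omega_k\ind\{f_1f_\mu\le3/4\}\le320(K+\varepsilon_k)$. Let $\Omega$ be the set on which $f_1f_\mu>3/4$ for all $\mu\ge2$. Summing over $\mu$,
\begin{equation}
\ind_{\Omega^c}\le b_k(K+\varepsilon_k).
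\label{lock}
\end{equation}
Since $b_k\varepsilon_k\le1/2$, every $u$ that vanishes on $\Omega$ satisfies
\begin{equation}
u^2\le2b_k\,uKu,\qquad\varepsilon_ku^2\le uKu.
\label{barrier}
\end{equation}

\emph{Step 2: the new block spin.}---Set
\[
Q=\frac1m\sum_\mu f_\mu,\qquad F=\max\{-1,\min\{1,4Q\}\}.
\]
The function $F$ is odd. One flip changes $Q$ by at most $\sqrt{\alpha_k}$, which gives Eq.~(\ref{L1}) for $F$.

On $\Omega$, all $f_\mu$ have the same sign and modulus above $3/4$. There $|Q|>3/4$ and $F$ equals that sign. Thus, for $i$ in the core of sub-block $\mu$,
\[
\ind\{F\ne\eta_iS_i\}\le\ind\{f_\mu\ne\eta_iS_i\}+\ind_{\Omega^c}.
\]
With Eq.~(\ref{lock}), this proves Eq.~(\ref{L3}) at level $k+1$.

\emph{Step 3: tunneling.}---Because the sub-blocks are disjoint, $D(Q)=m^{-2}\sum_\mu D(f_\mu)\le\alpha_k(K+\varepsilon_k)$. By Eq.~(\ref{barrier}),
\begin{equation}
uD(Q)u\le2\alpha_k\,uKu\quad\text{if }u=0\text{ on }\Omega.
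\label{DQ}
\end{equation}
Put $h=5\sqrt{\alpha_k}$ and $t_r=\frac14+(2r+1)h$ for $0\le r\le\lambda_k$. Let $\vartheta_r$ equal $\pi/2$ for $|Q|\le t_r$, vanish for $|Q|\ge t_r+h$, and be linear in $|Q|$ in between. As $t_r+h\le3/4$, each $u_r=\sin\vartheta_r$ vanishes on $\Omega$.

A flip changes $Q$ by less than $h$. It can therefore change $F$ only where $u_0=1$. For $r<\lambda_k$, it can change $\vartheta_r$ only where $u_{r+1}=1$. Equation~(\ref{DQ}) gives
\begin{align}
D(F)&\le16\,u_0D(Q)u_0\le32\alpha_k\,u_0Ku_0,\label{DF}\\
D(\vartheta_r)&\le\Big(\frac\pi{2h}\Big)^2u_{r+1}D(Q)u_{r+1}\le\tfrac14u_{r+1}Ku_{r+1}.\label{Dr}
\end{align}
For the last layer we use the trivial bound $D(\vartheta_{\lambda_k})\le2\Gamma\ell_{k+2}$. Alternating Eqs.~(\ref{ims}) and (\ref{Dr}) yields
\[
u_0Ku_0\le\tfrac43K+2\cdot4^{-\lambda_k}\Gamma\ell_{k+2}\le2(K+\varepsilon_{k+1}).
\]
With Eq.~(\ref{DF}), this is Eq.~(\ref{L2}) at level $k+1$.

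Finally, let $K\phi=E\phi$ with $\|\phi\|=1$ and $E\le1/(4b_k)$. Put $y_r=\langle\phi|u_rKu_r|\phi\rangle$. By Eqs.~(\ref{basic}) and (\ref{barrier}),
\[
y_r\le\langle\phi|Eu_r^2+D(\vartheta_r)|\phi\rangle\le\tfrac12y_r+\langle\phi|D(\vartheta_r)|\phi\rangle.
\]
Hence $y_r\le y_{r+1}/2$ for $r<\lambda_k$, and $y_{\lambda_k}\le4\Gamma\ell_{k+2}$. It follows that $y_0\le4\varepsilon_{k+1}$. Since $128\alpha_k\le1$, Eq.~(\ref{DF}) gives Eq.~(\ref{L4}). The lemma is proved.

\emph{Proof of Theorem 2.}---By Eq.~(\ref{core}), the top block is good with probability at least $1-3\delta$. Suppose it is, and let $F$ be its spin. Write $\varepsilon=\varepsilon_{k_*+1}$ and $B=B_{k_*+1}\ge b_{k_*}$. By Eq.~(\ref{growth}),
\[
\ln(1/\varepsilon)\ge n^{1/2-o(1)},\qquad\ln B\le n^{\theta+o(1)}.
\]

In the ground state $\phi_0$, Eq.~(\ref{L3}) gives $\eta_i\eta_j\langle S_iS_j\rangle_0\ge1-4\delta$ for $i,j\in A$. Equation~(\ref{core}) and Jensen's inequality then give Eq.~(\ref{order}), with $14\delta$ in place of $\delta$.

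For $n<\ell_1$ the same bound follows from Step 1 alone, applied to all sites at $k=0$. Indeed, with probability at least $1-\gamma_0$ there is no $\omega_0$-resonant pair. Equation~(\ref{lock}) then fixes all products $S_iS_j$ outside an event of ground-state probability at most $\delta$.

By the Perron--Frobenius theorem, $\phi_0$ is unique and even under global spin reversal. The odd vector $F\phi_0$ is orthogonal to it and has squared norm at least $1-\delta$. Equations~(\ref{basic}) and (\ref{L4}) give $\Delta_C\le\varepsilon/(1-\delta)$. This proves Eq.~(\ref{slow}), with $3\delta$ in place of $\delta$.

Now let $n^{x_1}\le\ln L_\tau\le n^{x_2}$. The entropy is at most $n\ln2$ and $\mathrm{Tr}\,e^{-L_\tau K}\ge1$, so $\langle K\rangle\le n\ln2/L_\tau$. By Eq.~(\ref{L3}), the thermal probability of $F\ne\eta_iS_i$ is at most $\delta+o(1)$ for $i\in A$. Splitting the spectrum at $1/(4B)$ and using $D(F)\le2\Gamma n$, we also find
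\[
L_\tau\langle D(F)\rangle\le L_\tau\varepsilon+2\Gamma nL_\tau2^ne^{-L_\tau/(4B)}=o(1).
\]
By Eq.~(\ref{time}), $\langle(F(\tau)-F(0))^2\rangle=o(1)$ uniformly in $\tau$. For large $n$ and all $i,j\in A$, it follows that $\eta_i\eta_j\langle S_i(\tau)S_j(0)\rangle\ge1-5\delta$. Since
\begin{equation}
\langle q_C^2\rangle=\frac1{L_\tau}\sum_{i,j\in C}\int_0^{L_\tau}\langle S_i(\tau)S_j(0)\rangle^2\,d\tau,
\label{q2}
\end{equation}
we obtain $\av{v_C}\ge(1-5\delta)^2(1-3\delta)^2\ge1-16\delta$. Replacing $\delta$ by $\delta/16$ completes the proof.

\emph{Proof of Eq.~(\ref{apriori}).}---Let $\mathcal H_C$ be the Hamiltonian of $C$, and let $W$ be the sum of $|J_{ij}|$ over its pairs. By the path-integral representation, every entry $w(S,S')$ of $e^{-\mathcal H_C}$ lies between $e^{-W}\sinh^n\Gamma$ and $e^W\cosh^n\Gamma$. Put $\rho=e^{-2W}\tanh^n\Gamma$. The stochastic matrix
\[
P(S,S')=\frac{w(S,S')\phi_0(S')}{\sum_{S''}w(S,S'')\phi_0(S'')}
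\]
is similar to $e^{-K}$ and satisfies $P(S,S')\ge\rho\,\phi_0(S')/\sum_{S''}\phi_0(S'')$. Doeblin's contraction bound gives $e^{-\Delta_C}\le1-\rho$, so $\Delta_C\ge\rho$.

Since $d_{ij}$ is at least the lattice distance, $\sum_je^{-d_{ij}^\theta}$ is bounded. Independence of the couplings then gives $\av{e^{6W}}\le e^{O(n)}$, which proves the first bound.

Equation~(\ref{time}) with $f=S_i$ gives $\langle S_i(\tau)S_i(0)\rangle\ge1/2$ for $\tau\le1/(4\Gamma)$. The diagonal terms of Eq.~(\ref{q2}) yield the second bound.

The third bound follows from $|c_4(C)|\le2n^4$ if $L_\tau\Delta_C<5n$. Otherwise, for complex $\zeta$, consider
\[
K_\zeta=K\otimes1+1\otimes K-\zeta\sum_{i\in C}\sigma_i^z\otimes\sigma_i^z.
\]
The function $\mathcal Z(\zeta)=\mathrm{Tr}\,e^{-L_\tau K_\zeta}$ is proportional to $\langle e^{\zeta L_\tau q_C}\rangle$.

For $|\zeta|\le\Delta_C/(4n)$, the perturbation has norm at most $\Delta_C/4$. Thus $K_\zeta$ has one simple eigenvalue $E(\zeta)$, analytic in $\zeta$, with $|E(\zeta)|\le\Delta_C/4$. All its other eigenvalues have real part at least $3\Delta_C/4$. Therefore
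\[
\big|\mathcal Z(\zeta)e^{L_\tau E(\zeta)}-1\big|\le4^ne^{-L_\tau\Delta_C/2}\le\tfrac12.
\]
On this disk, $\ln\mathcal Z$ is analytic and bounded in modulus by $L_\tau\Delta_C$. Cauchy's estimate for its fourth derivative gives
\[
L_\tau^4\,|c_4(C)|\le24\,L_\tau\Delta_C\,(4n/\Delta_C)^4,
\]
which implies the third bound.

\end{document}
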